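\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lemma*}{Lemma}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\sloppy

\title{An elementary proof that $\bbZ^2$ cannot act minimally\\ on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A group action is \emph{minimal} when it has no closed invariant set other than the empty set and the whole space, that is, when all its orbits are dense. Three well chosen translations give a minimal action of $\bbZ^3$ on the plane, whereas Brouwer theory rules out a minimal action of $\bbZ$. The intermediate rank was settled by Le Roux.

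\begin{thm*}[Le Roux, \cite{LeRoux}]
No action of $\bbZ^2$ on the plane by homeomorphisms is minimal.
\end{thm*}

By lifting to the universal cover, one sees that this statement contains the following one.

\begin{thm*}[Le Calvez--Yoccoz, \cite{LY}]
No homeomorphism of the open annulus is minimal.
\end{thm*}

Le Roux's proof takes the annulus theorem as an input, and most of the difficulty lies there. The proofs of it that I know, the original one and the shorter one by Franks~\cite{Franks99} based on the Conley index, analyse the fixed point indices of the iterates at the ends and then apply the Lefschetz formula. Le Roux also needs an analogue for the M\"obius band, Bonino's orientation-reversing Brouwer theory~\cite{Bonino}, and Ker\'ekj\'art\'o's theorem on periodic homeomorphisms.

The proof given here uses none of these results, and it reproves the annulus theorem along the way. Its only dynamical input is Franks's disk chain lemma, which Le Roux uses too. The rest is classical plane topology.

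Several ideas are borrowed. Lemmas~\ref{lem.free} and~\ref{lem.quadrant} are adapted from~\cite{LeRoux}, and are proved again below. Lemma~\ref{lem.index} is folklore, and the construction in Lemma~\ref{lem.branch} is Birkhoff's~\cite{Birkhoff}. The picture of an end as a saddle with finitely many sectors is due to Le Calvez and Yoccoz, and an encoding of it by a map of a finite set appears in~\cite{HLR}. Forcing stable and unstable sets to cross is a familiar method on the sphere and the annulus, see~\cite{Pixton,Oliveira,FL}. What I believe to be new is the way these ideas replace index theory: one application of Janiszewski's theorem gives all that we need of the saddle, and the disk chain lemma then forces the crossing.

\subsection*{Sketch of the proof}

Suppose that a minimal action exists. Subgroups of finite index still act minimally, so we may assume that the orientation is preserved. The disk chain lemma then shows that some element $T$ is a horizontal translation in suitable coordinates, and a second generator $F$ induces a minimal homeomorphism of the annulus. The upper end has stable and unstable branches, and by minimality they never meet. The pigeonhole principle provides an element $h=F^qT^{-p}$ under which the top of an unstable branch stays in place. By the disk chain lemma again, the orbits of $h$ all drift the same way, say to the right. So the unstable branch is dragged to the right, while a stable branch placed on its right comes from the left. They have to cross, which is the contradiction.

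\section{Background material}

\subsection*{Brouwer homeomorphisms}

By a \emph{Brouwer homeomorphism} we mean a homeomorphism $g$ of the plane that preserves the orientation and fixes no point. An open topological disk $D$ is \emph{free} if $g(D)\cap D=\emptyset$.

\begin{lemma*}[Franks's disk chain lemma, {\cite[Proposition 1.3]{Franks88}}]
Let $g$ be a Brouwer homeomorphism and $k\geq1$. There is no family $(D_i)_{i\in\bbZ/k\bbZ}$ of pairwise disjoint free disks such that each $D_i$ has a positive iterate meeting $D_{i+1}$.
\end{lemma*}

The case $k=1$ says that the iterates of a free disk are pairwise disjoint. Hence every orbit of $g$ tends to infinity in both directions of time.

\subsection*{Plane topology}

We will use the following theorem once (see~\cite[Chapter V]{Newman}; it is the usual statement on the sphere, with the point at infinity added to both sets).

\begin{thm*}[Janiszewski]
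Let $C_1,C_2$ be closed subsets of the plane whose intersection is connected and unbounded. If two points lie in the same component of $\bbR^2\setminus C_i$ for $i=1$ and for $i=2$, then they lie in the same component of $\bbR^2\setminus(C_1\cup C_2)$.
\end{thm*}

We also need two textbook facts. An orientable surface without boundary whose fundamental group is $\bbZ$ is an open annulus. If $N$ is a point of a continuum $C$, then every component of $C\setminus\{N\}$ accumulates at $N$ (boundary bumping, \cite[Chapter V]{Nadler}).

\subsection*{Minimal actions}

\begin{lemma}\label{lem.index}
If a group acts minimally on the plane, then so does each subgroup of finite index.
\end{lemma}

\begin{proof}
Let $A$ be a non-empty closed set invariant under the subgroup. It has finitely many images under the whole group. Let $A'$ be a non-empty intersection of as many of them as possible. The images of $A'$ are closed, finite in number, and pairwise equal or disjoint. By minimality they cover the plane. As the plane is connected, $A'=\bbR^2$, and so $A=\bbR^2$.
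\end{proof}

\begin{lemma}\label{lem.free}
In a minimal orientation preserving action of $\bbZ^2$ on the plane, every non-trivial element is a Brouwer homeomorphism.
\end{lemma}

\begin{proof}
Suppose that a non-trivial element $g_1$ has a fixed point. Its fixed point set is closed and invariant, so $g_1$ acts as the identity. Choose $g_2$ such that $\langle g_1,g_2\rangle$ has finite index. By Lemma~\ref{lem.index}, all the orbits of $g_2$ are dense. Then $g_2$ is a Brouwer homeomorphism, and its orbits tend to infinity, which is absurd.
\end{proof}

\section{Reduction to the annulus}

From now on we suppose that $G\simeq\bbZ^2$ acts minimally on the plane, and we look for a contradiction. By Lemma~\ref{lem.index} we may replace $G$ with its subgroup of orientation preserving elements, so that Lemma~\ref{lem.free} applies.

\begin{lemma}\label{lem.quadrant}
Let $g_1,g_2$ generate a subgroup of finite index of $G$. After replacing $g_2$ with its inverse if necessary, for every compact set $K$ there is an $r$ such that
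$$g_1^ng_2^j(K)\cap K=\emptyset\qquad\text{for all } n,j\geq r.$$
\end{lemma}

\begin{proof}
Take a disk $D$ that is free for $g_1$ and for $g_2$. The disks $D_i=g_2^i(D)$ are pairwise disjoint and free for $g_1$. Write $i\to i'$ if some positive $g_1$-iterate of $D_i$ meets $D_{i'}$. This relation is invariant under the translations of $\bbZ$. If we had both $0\to s$ and $0\to -t$ with $s,t>0$, then $t$ steps of the first kind and $s$ steps of the second would form a cycle, and a shortest cycle would contradict the disk chain lemma. So, inverting $g_2$ if necessary, $g_1^ng_2^j(D)$ misses $D$ for all $n,j\geq1$. By Lemma~\ref{lem.index}, for some $\rho$ the disks $g_1^kg_2^l(D)$ with $|k|,|l|\leq\rho$ cover $K$. Take $r=2\rho+1$.
\end{proof}

Apply this to a basis of $G$, and put $F=g_1$, $T=g_1g_2$. The group $\langle T\rangle$ acts freely and properly, so $\bbA=\bbR^2/T$ is an open annulus. We may thus choose coordinates in which
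$$T(x,y)=(x+1,y).$$
We call $y$ the \emph{height}, both in the plane and in $\bbA$.

The map $F$ induces a homeomorphism $f$ of $\bbA$. It does not exchange the two ends, since $F$ preserves the orientation and commutes with $T$. So the height of $F^{\pm1}(w)$ tends to $+\infty$, or to $-\infty$, when the height of $w$ does.

By Lemma~\ref{lem.index}, $f^q$ is minimal for every $q\geq1$. A dense orbit has a non-empty $\alpha$- or $\omega$-limit set, and this set is closed and invariant. Therefore
\begin{equation}\label{eq.half}
\text{every point of $\bbA$ has a dense forward or backward $f^q$-orbit.}
\end{equation}

A second use of Lemma~\ref{lem.quadrant} gives the drift. We observe it in the strip $\Delta=\bbR\times[-2,-1]$.

\begin{lemma}\label{lem.drift}
Let $h=F^qT^{-p}$ with $q\geq1$. After a reflection in the vertical axis if necessary, for every compact set $K$,
$$\Delta\cap\bigcup_{n\geq0}h^n(K)\ \text{ is bounded on the left,}$$
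$$\Delta\cap\bigcup_{n\geq0}h^{-n}(K)\ \text{ is bounded on the right.}$$
\end{lemma}

\begin{proof}
We may assume that $K$ contains $Q=[0,1]\times[-2,-1]$. Apply Lemma~\ref{lem.quadrant} to $h$ and $T$; the reflection has the effect of inverting $T$. We get $h^nT^j(K)\cap K=\emptyset$ for $n,j\geq r$. Since $T$ is a translation, this also holds for $0\leq n<r$ if $j$ is large. So, for all large $j$ and all $n\geq0$, the set $h^n(K)$ misses $T^{-j}(Q)$ and the set $h^{-n}(K)$ misses $T^j(Q)$.
\end{proof}

\section{The annulus case}

\subsection*{Stable and unstable branches}

For $t\in\bbR$, consider the closed $T$-invariant sets
$$S_t=\bigcap_{n\geq0}F^{-n}\{y\geq t\},\qquad U_t=\bigcap_{n\geq0}F^{n}\{y\geq t\}.$$
The unions $\cS=\bigcup_tS_t$ and $\cU=\bigcup_tU_t$ are $G$-invariant, and they are disjoint because the orbits of $f$ are dense. A \emph{branch} will be a connected subset of the plane that has unbounded height and meets each half-plane $\{y\leq b\}$ in a compact set. In particular, branches are closed.

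\begin{lemma}\label{lem.branch}
Each of $S_t$ and $U_t$ contains a branch that meets the line $\{y=t\}$. Moreover, no path in $\{y>t\}\setminus S_t$ joins a point $w$ to $T^j(w)$ with $j\neq0$.
\end{lemma}

\begin{proof}
Add a fixed point $N$ at the upper end of $\bbA$, and let $V_t$ be the closed disk $\{y\geq t\}\cup\{N\}$. Given $M\geq1$, choose $b>t$ such that $f^{-i}(V_b)\subset V_t$ for $0\leq i\leq M$. A dense half-orbit visits both $V_b$ and $\{y<t\}$ infinitely often, so there is a least $n\geq1$ with $f^n(V_b)\not\subset V_t$. Take an arc $C_M$ in $f^n(V_b)\cap V_t$ from $N$ to the circle $\{y=t\}$. Then $f^{-i}(C_M)\subset V_t$ for $0\leq i\leq M$.

Let $C$ be a Hausdorff limit of a subsequence of $(C_M)$, and let $Y_t$ be a component of $C\setminus\{N\}$ that meets $\{y=t\}$. It is closed in $\bbA$, accumulates at $N$, and lies in the projection of $U_t$. Using $f^{-1}$, we get a similar set $Z_t$ in the projection of $S_t$.

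An essential loop in $\{y>t\}$ separates the circle $\{y=t\}$ from $N$, so it meets $Z_t$. This proves the second assertion. For the same reason, the component of $\{y>t-1\}\setminus Z_{t-1}$ that contains $Y_t$ has no essential loop. This open set therefore lifts homeomorphically to the plane, and $Y_t$ lifts with it to a branch. The case of $Z_t$ is symmetric.
\end{proof}

\subsection*{Gaps}

Put $S=S_0$, $U=U_1$ and $B=\{y\leq0\}$. The set $S\cap B$ is compact modulo $T$, and each of its points has a backward iterate of negative height. So there is $d\geq1$ such that
\begin{equation}\label{eq.feet}
S\cap B\subset F(B)\cup\dots\cup F^d(B).
\end{equation}
Let $B'=B\cup F(B)\cup\dots\cup F^d(B)$, which is closed, connected and unbounded. Fix $H\geq1$ such that $B\cup F(B')\subset\{y<H\}$.

We call \emph{gaps} the components of the complement of $S\cup B'$. They are open subsets of $\{y>0\}\setminus S$, they are permuted by $T$, and they cover $U$. (For a hyperbolic saddle, one should think of the two sides of the local stable manifold.)

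\begin{lemma}\label{lem.gap}
If $w,w'$ lie in the same gap, and $F(w),F(w')$ have height at least $H$, then $F(w),F(w')$ lie in the same gap.
\end{lemma}

\begin{proof}
Neither $C_1=F(S\cup B')$ nor $C_2=B\cup F(B')$ separates $F(w)$ from $F(w')$. Since $F(S)\subset S$, inclusion~\eqref{eq.feet} gives $C_1\cap C_2=F(B')$. Since $S\subset F(S)\cup F(B)$ and $B'\subset C_2$, the union $C_1\cup C_2$ contains $S\cup B'$. Now apply Janiszewski's theorem.
\end{proof}

\begin{proposition}\label{prop.anchor}
There are an element $h=F^qT^{-p}$ with $q\geq1$, a gap $O$, a branch $Y\subset\cU$ and a compact set $K$ such that, for all $n\geq0$,
$$h^n(Y)\subset(O\cap U)\cup K\cup h(K)\cup\dots\cup h^n(K).$$
\end{proposition}

\begin{proof}
For each $b$, the set $U\cap\{y\leq b\}$ is the union of the $T$-iterates of a compact set, and this compact set meets finitely many gaps. Moreover, by Lemma~\ref{lem.branch}, the $T$-iterates of a gap are all distinct. Hence:
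\begin{itemize}
\item[(i)] $U\cap\{y\leq b\}$ meets finitely many gaps modulo $T$;
\item[(ii)] $U\cap\{y\leq b\}$ meets each gap in a bounded set.
\end{itemize}

Take a branch $Y'\subset U$, and let $O_0$ be the gap containing it. Lemma~\ref{lem.gap} defines, one after the other, gaps $O_1,O_2,\dots$ of unbounded height such that
\begin{equation}\label{eq.step}
F(O_k)\cap\{y\geq H\}\subset O_{k+1}.
\end{equation}
For $w\in Y'$, let $k\geq0$ be the least integer such that $F^{k+1}(w)$ has height less than $H$; it exists because $w\notin\cS$. Then $F^k(w)$ belongs to $O_k\cap U$ and to $F^{-1}\{y<H\}$, a set whose height is bounded above. By taking $w$ high we make $k$ as large as we like. So (i) yields $k\geq0$, $q\geq1$ and $p\in\bbZ$ with $O_{k+q}=T^p(O_k)$.

Put $h=F^qT^{-p}$, $O=O_k$ and $Y=F^k(Y')$. By~\eqref{eq.step}, for $b$ large enough, the points of $Y$ above height $b$ belong to $O\cap U$, and $h$ maps the points of $O\cap U$ above height $b$ into $O\cap U$. By (ii), the remaining points of $Y$ and of $O\cap U$ lie in a compact set $K$. The inclusion follows by induction on $n$.
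\end{proof}

\subsection*{The crossing}

\begin{proof}[End of the proof of the theorem]
Let $h,O,Y$ be given by Proposition~\ref{prop.anchor}, and orient the horizontal axis as in Lemma~\ref{lem.drift}. Since $U$ misses $\Delta$, these two statements provide a half-strip $\Delta^-=\Delta\cap\{x\leq x_0\}$ that misses $h^n(Y)$ for every $n\geq0$.

Choose a point $u\in Y\cap O$, and a branch $Z\subset S$ containing a point $z$ of height $0$. Moving $Z$ by a power of $T$, we arrange that all its points of height at most $y(u)$ lie strictly to the right of $u$.

By~\eqref{eq.half}, the forward $h$-orbit of $u\in\cU$ and the backward $h$-orbit of $z\in\cS$ both visit $\Delta$ infinitely often. They also tend to infinity. By Lemma~\ref{lem.drift}, the visits of the first go to the far right, and those of the second go to the far left.

In particular $h^{-m}(z)\in\Delta^-$ for some $m\geq0$. Let $L$ be the image under $h^m$ of the horizontal half-line going left from $h^{-m}(z)$. It is a closed, connected, unbounded set that contains $z$ and misses $h^n(Y)$ for all $n\geq m$. As $h^m$ commutes with $T$, it moves the points of $\Delta$ by a bounded amount, so
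$$L\subset\{x<c,\ y<c\}\qquad\text{for some } c>0.$$
Now choose $n\geq m$ such that $w=h^n(u)$ lies in $\Delta$ and $x(w)>c$. By Proposition~\ref{prop.anchor}, the branch $h^n(Y)$ also contains a point $v\in O$ with $y(v)>c$. Note that $x(u)<x(z)<c<x(w)$. We join $w$ to $v$ in three ways.
\begin{itemize}
\item The connected set $h^n(Y)\subset\cU$ misses $L$, and it misses $Z\subset\cS$. So there is a path $\alpha$ from $w$ to $v$ in the open set $\bbR^2\setminus(Z\cup L)$.
\item The path $\beta$ goes horizontally from $w$ to the abscissa of $u$, then vertically up to $u$, then inside $O$ to $v$. It misses $Z$.
\item The path $\gamma$ goes vertically from $w$ up to height $c$, then straight to $v$. It misses $L$.
\end{itemize}
A loop has winding number zero around the points of any unbounded connected set that it misses. As $z$ belongs to both $Z$ and $L$, the loops $\alpha\beta^{-1}$ and $\alpha\gamma^{-1}$ have winding number zero around $z$. Then so does $\beta\gamma^{-1}$. But the vertical half-line below $z$ is crossed exactly once by $\beta$, and is not met by $\gamma$, so this winding number is $\pm1$. This contradiction proves the theorem.
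\end{proof}

\end{document}
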